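\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Nearly Tight Bounds for Adversarial Streaming PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectors in $\R^d$ arrive in an arbitrary order, and after one pass we must
report the top eigenvector of their covariance with $\sin^2$ error $\eps$.
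Let $R=\lambda_1/\lambda_2$. The best known $\Ot(d)$-space algorithms need
$R=\Omega(\log^2 d)$, and no lower bound excluded a small constant error at a
large constant $R$. We show that the problem is governed by
$\Delta=\min(R,\eps R^2)$:
\begin{itemize}
\item $\Ot(d)$ bits suffice once $\Delta\ge C\log d\log\log d$.
\item Every algorithm needs $d^2\,2^{-O(1+\Delta)}$ bits, for all $\eps\le0.99$.
\end{itemize}
Up to a factor $\log\log d$, near-linear space therefore becomes possible at
$R=\log d$, and the best error beyond that point is $(\log d)/R^2$.
\end{abstract}

\section{Introduction}

Let $X\in\R^{n\times d}$ have rows $x_1,\dots,x_n$. Let $A=X^TX$ have
eigenvalues $\lambda_1>\lambda_2\ge\cdots$ and top unit eigenvector $v^*$. A
nonzero vector $z$ \emph{$\eps$-approximates PCA} if $\sin^2(z,v^*)\le\eps$.
In adversarial streaming PCA, the rows and their order are arbitrary but fixed
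in advance, and the algorithm reads them once. Storing $A$ takes $d^2$ numbers,
while the answer takes only $d$. The hope is that a large \emph{spectral ratio}
$R=\lambda_1/\lambda_2$ brings the space down to the size of the answer.

Price and Xun~\cite{PX24} showed that it does. Their variant of Oja's
algorithm uses $\Ot(d)$ space and has error $O(\frac{\log d}{R}+d^{-9})$ once
$R\ge C\log n\log d$. Kacham and Woodruff~\cite{KW24} lowered the requirement
to $R\ge C\log^2d$ by sampling rows. In the other direction, \cite{PX24} proves
that error $c/R^2$ takes $\Omega(d^2/R^3)$ bits. This bound does not apply to,
say, error $0.1$ at $R=1000$, and it is a factor $R\log d$ below the error of
the algorithm. These gaps leave the following question.
\begin{quote}
\emph{At which spectral ratio does near-linear space become possible, and what
accuracy does it allow from then on?}
\end{quote}

\subsection{Our results}

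We answer both parts up to a factor $O(\log\log d)$. Throughout, the entries of
$X$ are integers of magnitude at most $2^b$, where $b\ge\log(nd)$. Logarithms
are base $2$, and $\Ot$ hides factors polynomial in $b$.

\begin{theorem}[Upper bound]\label{thm:upper}
There is a universal constant $C$ such that the following holds.
Algorithm~\ref{alg:main} makes one pass and uses $O(d\,b^2\log^5d)$ bits. If
$R\ge C\log d\log\log d$, then with probability at least $1-1/d$ its output $z$
satisfies
\[
  \sin^2(z,v^*)\le\frac{C\log d\log\log d}{R^2}.
\]
\end{theorem}

The algorithm is not told $R$. It improves both the required ratio and the
error in the main theorem of~\cite{PX24}, at the price of a factor $\log^5d$ in
space.

\paragraph{Lower bound.}
The factor $\log d$ is necessary, in the ratio and in the error.

\begin{theorem}[Lower bound]\label{thm:lower}
There is a universal constant $C$ such that the following holds for all large
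$d$, all $R>1$ and all $0<\eps\le0.99$. A one-pass algorithm that
$\eps$-approximates PCA with probability $2/3$ on every stream of spectral
ratio at least $R$ uses at least
\[
  d^2\cdot2^{-C(1+\Delta)}\text{ bits},\qquad\text{where }\Delta=\min(R,\eps R^2).
\]
This holds already for streams with $n\le d$ and $b=O(\log(dR))$.
\end{theorem}

In particular, for every constant $R$, even error $0.99$ takes $\Omega(d^2)$
bits. For $\eps=1/R^2$ the bound is $\Omega(d^2)$, with no loss in $R$.
Together the theorems locate a jump from nearly quadratic to nearly linear
space.

\begin{corollary}
Fix $\delta>0$, and let $\eps\le0.99$. If $\Delta\ge C\log d\log\log d$, then
$\eps$-approximate PCA can be solved in $\Ot(d)$ bits. If
$\Delta\le c\,\delta\log d$ and $d$ is large, it needs at least $d^{2-\delta}$
bits. Here $c,C>0$ are universal.
\end{corollary}

We do not know whether the factor $\log\log d$ can be removed.
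Table~\ref{tab} compares the bounds with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
In $\Ot(d)$ space & Previously & Here\\
\hline\hline
Ratio sufficient for error $0.1$ & $O(\log^2d)$ \cite{KW24} & $O(\log d\log\log d)$\\
Ratio necessary for error $0.1$ & no bound growing with $d$ & $\Omega(\log d)$\\
\hline
Error achievable & $O(\log d/R+d^{-9})$ \cite{PX24} & $O(\log d\log\log d/R^2)$\\
Error unavoidable & $\Omega(1/R^2)$ \cite{PX24} & $\Omega(\log d/R^2)$\\
\hline
\end{tabular}
\caption{Bounds for adversarial streams. The last two rows are for $R$ above
the threshold of the corresponding algorithm.}\label{tab}
\end{table}

\begin{algorithm}[ht]
\caption{Finding a rough estimate early. The estimate $\widetilde\Phi$ and the
parameter $K=O(\log d)$ are defined in Section~\ref{sec:upper}.}\label{alg:lock}
\begin{algorithmic}
\Procedure{LockOn}{$X,\tau$}\Comment{All rows are divided by $\sqrt\tau$}
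\State Draw $u$ uniformly from $\{1,\dots,d^2\}^d$. Set $u'\gets0$, $t\gets0$, $\phi\gets2d$.
\For{$i=1,\dots,n$}
  \State \textbf{if} $\norm{x_i}^2\ge4$, \Return $(x_i,i)$.
  \State Set $u'\gets u'+\inner{x_i,u}x_i$, and add $x_i$ to the current block.
  \If{the current block has squared Frobenius norm at least $1$}
    \State Close the block and set $t\gets t+1$.
    \If{$\widetilde\Phi(t)>400\phi$}\Comment{The clock \emph{ticks}}
      \State \textbf{if} $\norm{u'}>4\norm{u}$, \Return $(u',i+1)$.
      \State Set $u\gets u'$, $u'\gets0$, $\phi\gets\widetilde\Phi(t)$.
    \EndIf
  \EndIf
  \State \textbf{if} $t=2d$ or there have been $K$ ticks, give up.
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{The full algorithm.}\label{alg:main}
\begin{algorithmic}
\State Run \textsc{LockOn}$(X,\tau)$ in parallel for all $\tau=4^e$ with $e\in\mathbb Z$, $|e|\le3b$.
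\State When a run returns $(u,i)$, accumulate $z=\sum_{i'\ge i}\inner{x_{i'},u}x_{i'}$ over the unscaled rows.
\State At the end, keep the runs whose \emph{gain} $\norm z/\norm u$ is at least half of the largest gain.
\State Output the vector $z$ of a kept run with the smallest $i$.
\end{algorithmic}
\end{algorithm}

\subsection{Related Work}

The closest works are~\cite{PX24,KW24}. From~\cite{PX24} we take the principle
that growth of an iterate certifies its correctness, the parallel search over
scales, and the separate handling of a long row. Our hard instance descends
from their instance for mergeable summaries, in which several players share a
hidden vector. Kacham and Woodruff also treat random-order streams, where a
constant ratio suffices if few rows are heavy. They further show that Oja's
algorithm with a fixed rate can fail at $R=\Theta(\log d/\log\log d)$.
Theorem~\ref{thm:lower} applies to all algorithms.

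Running successive power iterations on successive pieces of the stream is
standard when the pieces are statistically alike~\cite{MCJ13,HP14,KW24}. Our
task is to find usable pieces when they are not. In online PCA, Buzaglo,
Garber, Hazan and Shamir~\cite{BGHS26} recently obtained regret
$O(\sqrt{T\log d\log T})$ in linear memory by randomizing Oja's rate, and
Zheng~\cite{Zhe26} showed that a fixed rate has linear regret. That objective
is different from ours, and we do not use these results.

Several of our tools adapt known ideas. Lemma~\ref{lem:frob} applies twice the
argument for the $L_2$ case of the noncommutative Stein and dual Doob
inequalities~\cite{PiX97,Jun02}. Lemma~\ref{lem:chain} is in the spirit of
stabbing interval chains~\cite{AKNSS08}. The estimator in
Section~\ref{sec:estimate} combines tensor-train random projections~\cite{RR20}
with bilinear sketches for Schatten norms~\cite{LNW14}. Lemma~\ref{lem:flag}
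uses the duality between functional and entropic inequalities~\cite{CC09}.
Random subspaces appear in earlier communication and memory lower
bounds~\cite{KR11,DKS19}, and~\cite{GHPS26} gives memory lower bounds for
detecting sparse spikes.

\section{Proof Overview}

\subsection{Upper Bound}

Scale so that $\lambda_2\le1$, and call $\sum_{i\in I}\inner{x_i,v^*}^2$ the
\emph{mass} of a set $I$ of rows. Suppose a clock cut the stream into intervals
of large constant mass. Each interval would give one step of the power method,
so after mass $O(\log d)$ we would hold a rough estimate $u$ of $v^*$.
Multiplying $u$ by the rest of the stream would then finish the job: skipping a
prefix of mass $L$ costs only $O(L/R^2)$ in error. The difficulty is that we
cannot observe mass without knowing $v^*$.

We build the clock by running the power method along many choices of intervals
at once, combined with random signs. The choices are sequences of
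\emph{links}, which are pairs of adjacent intervals from a fixed family. The
family is a union of $\kappa=O(\log\log d)$ simple \emph{types}, and it has two
properties. First, however the mass is distributed, enough sequences of links
follow it to make the result grow exponentially, once per $O(\kappa)$ units of
mass. Second, the directions orthogonal to $v^*$ grow by only $O(\kappa)$ per
step. The second property depends on measuring the result by the Frobenius norm
of its second moment matrix. For the trace or the operator norm, the same
argument would have to pay for each of the $\log d$ dyadic scales.

The resulting vector need not be close to $v^*$, and we never use its
direction. We use only its size $\Phi$. We show that $\Phi$ cannot grow by a
factor of more than $100$ unless mass $16$ has arrived. The times at which
$\Phi$ grows by a large constant factor are therefore valid ticks.

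\subsection{Lower bound for the spectral ratio}

Each of $p=\Theta(R)$ players holds a $k$-dimensional subspace that contains a
hidden vector $v$. If this subspace is uniformly random inside a known space of
dimension $\ell$, then a classical inequality on sections of bodies shows that
the player can multiply the information about $v$ by at most $\ell/k$, and add
at most $s/k$ with $s$ bits of memory. Independent subspaces would need
$\ell/k\approx p$ to create a spectral gap. This gives a total gain of $p^p$,
and only $R=\Omega(\log d/\log\log d)$. We instead let the subspaces perform a
random walk, in which consecutive ones lie in a common space of dimension
$200k$. The gain per player is then constant, and the walk still mixes fast
enough to create the gap.

\subsection{Lower bound for accuracy}

After $p$ players, we append one long row at angle about $1/\sqrt p$ from $v$.
The top eigenvector is this row, displaced by about $\sqrt p/R$ towards $v$. An
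answer with error well below $p/R^2$ reveals the direction of the displacement.
That is $\Omega(d)$ bits about $v$ which the last row does not contain.

\section{Proof of Upper Bound}\label{sec:upper}

\paragraph{Setup.}
We may assume that $d$ exceeds a large constant, since otherwise we store $A$.
Write $v=v^*$, $P=I-vv^T$ and $[t]=\{1,\dots,t\}$. Let $D=2^h$ be the least
power of two with $N:=2^D\ge4d$, and put
\[
  \kappa=2(h+1)=O(\log\log d),\qquad m=2^9\kappa,\qquad
  \Lambda=2^{12}\kappa,\qquad K=\lceil C_0\log d\rceil
\]
for a large constant $C_0$. Then $mK\le d$.

Until Section~\ref{sec:main} we fix $\tau\ge\lambda_2$ and divide the rows by
$\sqrt\tau$. We let $X$ denote a prefix of the stream that consists of $T$
blocks, each of squared Frobenius norm in $[1,5]$. The vector $v$ is still that
of the whole stream, so $\norm{XP}\le1$. Blocks are indexed by \emph{times},
and the times in $(T,N]$ are empty blocks. For $I\subseteq[N]$, let $\Pi_I$ be
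the coordinate projection onto the rows in the blocks of $I$. Define
\[
  A_I=X^T\Pi_IX,\qquad a=Xv,\qquad a_I=\Pi_Ia,\qquad \mu(I)=\norm{a_I}^2 .
\]
We call $\mu(I)$ the mass of $I$. A single time has mass at most $5$, and we
assume $\mu([N])\le mK$. The Gram matrix splits as
\[
  G=XX^T=G_0+aa^T,\qquad G_0=XPX^T,\quad\norm{G_0}\le1 .
\]
In particular $T\le\tr G<2d$.

\subsection{Initial Lemmas}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $I_1,\dots,I_j$ each have mass at least $16$, then
$v^TA_{I_j}\cdots A_{I_1}v\ge\prod_k\frac{\mu(I_k)}2$.
\item[(b)] If $\norm{A_Iu}>4\norm u$, then $\sin^2(A_Iu,v)<1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $u$ we have $\norm{PA_Iu}\le\norm{\Pi_IXu}$. Suppose $u=\alpha v+y$
with $y\perp v$ and $\norm y\le\alpha$, and let $\mu=\mu(I)\ge16$. Then
$\Pi_IXu=\alpha a_I+\Pi_IXy$ and $\norm{Xy}\le\alpha$. Hence
\[
  v^TA_Iu\ge\alpha(\mu-\sqrt\mu)\ge\alpha\mu/2\ge\alpha(\sqrt\mu+1)\ge\norm{PA_Iu},
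\]
and (a) follows by induction. For (b), note that
$\norm{PA_Iu}^2\le u^TA_Iu\le\norm u\,\norm{A_Iu}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
If $Y\succeq0$ and $\Pi$ is an orthogonal projection, then
$\norm Y_F\le\norm{\Pi Y\Pi}_F+\norm{(I-\Pi)Y(I-\Pi)}_F$.
\end{lemma}
\begin{proof}
Write $Y=Y^{1/2}\Pi Y^{1/2}+Y^{1/2}(I-\Pi)Y^{1/2}$, and use
$\norm{BB^T}_F=\norm{B^TB}_F$.
\end{proof}

\subsection{Results on Intervals}

A dyadic interval of $[N]$ has \emph{depth} $\ell$ if its length is
$2^{D-\ell}$. For $0\le i\le h$, let $\cT_i$ be the tree of dyadic intervals
whose depth is a multiple of $2^i$. For a non-root node $Q$ of $\cT_i$, let
$Q^-$ be the union of its earlier siblings in $\cT_i$, and $Q^+$ the union of
its later siblings. The \emph{links} of type $(i,-)$ are the pairs $(Q^-,Q)$,
and those of type $(i,+)$ are the pairs $(Q,Q^+)$. Pairs with an empty side are
discarded, and links of different types count as distinct. There are $\kappa$
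types. In a link $(I,J)$, the \emph{source} $I$ immediately precedes the
\emph{target} $J$. Each type has two properties.
\begin{enumerate}
\item[(L1)] The sets $I\times J$ are pairwise disjoint. Indeed, a pair in
$I\times J$ determines the parent of $Q$ as its lowest common ancestor in
$\cT_i$, and then determines $Q$. In particular, the links whose target
contains a given time have disjoint sources.
\item[(L2)] Any two sources are nested or disjoint, and so are any two targets.
This is clear for nodes. Two sets $Q^-$ with the same parent are nested. If one
parent lies strictly inside the other, then it lies inside a single child of
the other, and that child is inside or disjoint from the other set. The same
holds for the sets $Q^+$.
\end{enumerate}
For symmetric $M$, define
\[
  H_M(Y)=\sum_{\text{links }(I,J)}\Pi_JM\Pi_I\,Y\,\Pi_IM\Pi_J .
\]

\begin{lemma}\label{lem:frob}
If $Y\succeq0$, then $\norm{H_M(Y)}_F\le4\kappa\norm M^2\norm Y_F$.
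\end{lemma}
\begin{proof}
It suffices to bound the contribution of one type by $4\norm M^2\norm Y_F$.
Index its links as $e=(I_e,J_e)$, let $W_e\succeq0$ be the corresponding terms,
and let $S=\sum_eW_e$. We use the trace inner product, which is nonnegative on
pairs of PSD matrices. Define
\[
  V_f=M\Big(\sum_{e:\,J_e\subseteq J_f}W_e\Big)M\succeq0,\qquad
  S'=\sum_f\Pi_{I_f}V_f\Pi_{I_f}.
\]
Terms with disjoint targets are orthogonal. If $J_e\subseteq J_f$, then
$\inner{W_e,W_f}=\inner{W_e,M\Pi_{I_f}Y\Pi_{I_f}M}$. So (L2) gives
\[
  \norm S_F^2\le2\sum_{J_e\subseteq J_f}\inner{W_e,W_f}=2\inner{S',Y}
  \le2\norm{S'}_F\norm Y_F .
\]
The same argument for the sources gives
\[
  \norm{S'}_F^2\le2\sum_g\Big\langle\Pi_{I_g}V_g\Pi_{I_g},
  \sum_{f:\,I_f\supseteq I_g}V_f\Big\rangle .
\]
By (L1), for any $g$ and $e$ at most one link $f$ has $I_f\supseteq I_g$ and
$J_f\supseteq J_e$. The inner sum is therefore $\preceq MSM$. Thus
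$\norm{S'}_F^2\le2\inner{S',MSM}$, so $\norm{S'}_F\le2\norm M^2\norm S_F$.
Substitute this in the bound on $\norm S_F^2$.
\end{proof}

The \emph{phases} of a sequence of links $(I_1,J_1),\dots,(I_j,J_j)$ are the
sets
\[
  F_0=I_1,\qquad F_k=J_k\cap I_{k+1}\quad(1\le k<j),\qquad F_j=J_j .
\]
The sequence is \emph{good} if every phase has mass at least $16$.

\begin{lemma}\label{lem:chain}
If $\mu([N])\ge mK/2$, then for some $j$ with $K/12-1\le j\le K$,
\[
  \sum_{\text{good sequences of $j$ links}}\ \prod_{k=0}^j\mu(F_k)^2
  \ge\Big(\frac{m^2}{4\kappa}\Big)^{j+1}.
\]
\end{lemma}
\begin{proof}
\emph{A tree of cuts.}
For $0<c<N$, let $r(c)$ be the largest power of two dividing $c$. Put
$c^{\leftarrow}=(c-r(c),c]$ and $c^{\rightarrow}=(c,c+r(c)]$. These are the two
halves of a dyadic interval. Call $c\in(x,y)$ \emph{admissible} for $(x,y]$ if
$(x,c]$ and $(c,y]$ both have mass at least $m$. Starting from $(0,N]$, cut the
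current interval at an admissible $c$ with the largest $r(c)$, and recurse on
both sides. Stop when no cut is admissible.

The cuts form a binary tree, say with $B$ nodes. They divide $[N]$ into $B+1$
\emph{gaps}. Each gap has mass between $m$ and $2m+5\le3m$, so
$K/6\le B+1\le K$. Let $c_1<\dots<c_j$ be the cuts that have at least one
child. Then $K/12-1\le(B-1)/2\le j\le K$.

Suppose $c$ was chosen in $(x,y]$. The admissible cuts of $(x,y]$ are
consecutive integers, and they include all descendants of $c$. They do not
include $c\pm r(c)$, which are multiples of $2r(c)$. Hence
\begin{equation}\label{eq:desc}
  \text{every descendant $c'$ of $c$ satisfies }|c'-c|<r(c).
\end{equation}

\emph{Allowed links.}
If $c_k$ has two children, we allow only the link
$(c_k^{\leftarrow},c_k^{\rightarrow})$ of type $(0,-)$.

Suppose $c=c_k$ has only a right child. The gap ending at $c$ is $(x,c]$, where
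$x$ is $0$ or an ancestor of $c$. Let $Q_0$ be $[N]$ in the first case and
$x^{\rightarrow}$ in the second. By~\eqref{eq:desc}, $Q_0$ is a dyadic interval
that starts at $x+1$ and contains $c^{\rightarrow}$. Split the range of depths
from $Q_0$ to $c^{\rightarrow}$ into at most $\kappa$ dyadic ranges, each of
some length $2^i$ and with endpoints divisible by $2^i$. This gives dyadic
intervals $Q_0\supset Q_1\supset\dots\supset Q_q=c^{\rightarrow}$ with
$q\le\kappa$, where each $Q_l$ is a child of $Q_{l-1}$ in some $\cT_i$. The
corresponding sets $Q_l^-$ partition the gap $(x,c]$. We call them
\emph{pieces}, and we allow the links $(Q_l^-,Q_l)$ whose piece has mass at
least $16$. The allowed pieces have total mass at least $m-16\kappa\ge m/2$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:pieces}
  \sum_{\text{allowed pieces}}\mu(\text{piece})^2\ge\frac{m^2}{4\kappa}.
\end{equation}
If $c$ has only a left child, we use the mirror image. The links are then
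$(Q_l,Q_l^+)$, and the pieces $Q_l^+$ partition the gap that follows $c$.

In every case, if $c$ has a right child, then the target of an allowed link
contains $c^{\rightarrow}$. If $c$ has a left child, then the source contains
$c^{\leftarrow}$.

\emph{The phases.}
Choose any allowed link $(I_k,J_k)$ for each $c_k$. The set
$\{c_1,\dots,c_j\}$ is closed under taking ancestors, so one of $c_k,c_{k+1}$
descends from the other. By symmetry, say $c_{k+1}$ descends from $c_k$. Then
$J_k\supseteq c_k^{\rightarrow}\supseteq(c_k,c_{k+1}]$, so $J_k$ contains the
gap ending at $c_{k+1}$. If $c_{k+1}$ has a left child, then $I_{k+1}$ also
contains this gap by~\eqref{eq:desc}, and $\mu(F_k)\ge m$. Otherwise $I_{k+1}$
is the chosen piece of this gap, and $F_k$ equals that piece. Similarly, each
of $F_0$ and $F_j$ contains a gap or equals a chosen piece.

Thus each chosen piece is one of the phases, and all other phases have mass at
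least $m$. The sequence is good. Summing over the independent choices and
applying~\eqref{eq:pieces} proves the lemma.
\end{proof}

\subsection{Proof of Growth}

Let $Y_0=G$ and $Y_{j+1}=H_G(Y_j)$. Since sources precede targets, the matrix
$\Pi_{[t]}Y_j\Pi_{[t]}$ depends only on the first $t$ blocks. Put
$\rho_j(I)=X^T\Pi_IY_j\Pi_IX$, and for $0\le t\le T$ define
\begin{gather*}
  f_j(t)=\norm{\Pi_{[t]}Y_j\Pi_{[t]}}_F,\qquad
  q_j(t)=\max_{t<r\le N}\Big\lVert\sum_{(I,J):\,r\in J}\rho_j(I\cap[t])\Big\rVert_F,\\
  \Phi(t)=2d+\max_{0\le j\le K}\Lambda^{-j}\Big(f_j(t)+\frac{q_j(t)}\kappa\Big).
\end{gather*}
Note that $\Phi(0)=2d$. The term $q_j$ accounts for what the past has
accumulated but has not yet passed along a link.

\begin{lemma}[Growth requires mass]\label{lem:stable}
If $t<t'\le T$ and $\mu((t,t'])\le16$, then $\Phi(t')\le100\,\Phi(t)$.
\end{lemma}
\begin{proof}
Let $E=(t,t']$. Fix $j$, and let $Y=\Pi_{[t']}Y_j\Pi_{[t']}$, so that
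$\norm Y_F=f_j(t')$. Split $a_{I\cap[t']}$ into $a_{I\cap[t]}$ and
$a_{I\cap E}$. This gives
\[
  a_I^TYa_I\le2\,v^T\rho_j(I\cap[t])\,v+2\mu(I\cap E)f_j(t').
\]
For any $r>t$, sum this over the links with $r\in J$. By (L1) their sources are
disjoint within each type, so
\begin{equation}\label{eq:signal}
  \sum_{(I,J):\,r\in J}a_I^TYa_I\le2q_j(t)+32\kappa f_j(t').
\end{equation}

We first bound $q_j(t')$. Take $r>t'$, and let
$\rho=\sum_{r\in J}\rho_j(I\cap[t'])$. Then $v^T\rho v$ is the left side
of~\eqref{eq:signal}. Within one type, disjointness of the sources gives
$\norm{\sum\Pi_IY\Pi_I}_F\le\norm Y_F$. Since $\norm{XP}\le1$, we get
$\norm{P\rho P}_F\le\kappa f_j(t')$. By Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:q}
  q_j(t')\le2q_j(t)+33\kappa f_j(t').
\end{equation}

Next we bound $f_{j+1}(t')$. A link whose target meets $E$ has its source
inside $[t']$. Using $G=G_0+aa^T$,
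\[
  \Pi_EY_{j+1}\Pi_E\preceq2\,\Pi_EH_{G_0}(Y)\Pi_E
  +2\sum_{(I,J)}(a_I^TYa_I)\,a_{J\cap E}\,a_{J\cap E}^T .
\]
The first term has Frobenius norm at most $8\kappa f_j(t')$ by
Lemma~\ref{lem:frob}. The second has trace
$2\sum_{r\in E}\mu(\{r\})\sum_{r\in J}a_I^TYa_I$, which is at most $32$ times
the right side of~\eqref{eq:signal}. The Frobenius norm is monotone on PSD
matrices, so Lemma~\ref{lem:blocks} gives
\[
  f_{j+1}(t')\le f_{j+1}(t)+64\,q_j(t)+1032\,\kappa f_j(t').
\]

Let $\varphi_j=\Lambda^{-j}f_j(t')$. Then $\varphi_0\le\tr G\le\Phi(t)$, and
$\varphi_{j+1}\le\frac{65}{64}\Phi(t)+\frac13\varphi_j$. By induction,
$\varphi_j\le2\Phi(t)$ for all $j\le K$. Now~\eqref{eq:q} gives
$\Lambda^{-j}q_j(t')/\kappa\le68\Phi(t)$, so $\Phi(t')\le71\Phi(t)$.
\end{proof}

\begin{lemma}[Mass forces growth]\label{lem:growth}
If $\mu([T])\ge mK/2$, then $\Phi(T)\ge2^{K/12-1}/d$.
\end{lemma}
\begin{proof}
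Take $j$ from Lemma~\ref{lem:chain}. Expanding the recursion for $Y_j$ gives
\[
  a^TY_ja=\sum_{\text{sequences of $j$ links}}\norm{v^TA_{F_j}\cdots A_{F_0}}^2 .
\]
Keep only the good sequences, and apply Lemma~\ref{lem:basic}(a) to each. The
sum is then at least $(m^2/16\kappa)^{j+1}\ge(2\Lambda)^j$. Finally,
$a^TY_ja\le\norm a^2f_j(T)\le d\,f_j(T)$.
\end{proof}

\subsection{Estimating the Potential}\label{sec:estimate}

\begin{lemma}\label{lem:estimate}
A one-pass algorithm storing $O(d\log^4d)$ numbers can produce, at the end of
each block $t$, a value $\widetilde\Phi(t)$ with the following guarantee. With
probability at least $1-d^{-2}$, we have
$\Phi(t)/2\le\widetilde\Phi(t)\le2\Phi(t)$ for all $t\le T$.
\end{lemma}
\begin{proof}
Let $w$ be the least power of $4$ that is at least $300(K+2)$. Take a
$d\times w$ matrix $S_0$, and a $w\times w$ matrix $S_{j,e}$ for each $j\le K$
and each link $e$. All entries are independent and uniform on $\pm1/\sqrt w$.
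Define
\[
  Z_0=XS_0,\qquad Z_{j+1}=\sum_{e=(I,J)}\Pi_JG\Pi_IZ_jS_{j,e},\qquad
  U_j(I)=X^T\Pi_IZ_j .
\]
By induction $\E Z_jZ_j^T=Y_j$, and so $\E U_j(I)U_j(I)^T=\rho_j(I)$.

\emph{What is stored.}
Consider block $t$. For each $j$, each tree $\cT_i$, and each non-root node $Q$
of $\cT_i$ that contains $t$, we store four $d\times w$ matrices:
\[
  U_j(Q^-),\qquad U_j(Q\cap[t]),\qquad
  L_{j,Q}=U_j(Q^-)S_{j,(Q^-,Q)},\qquad
  L'_{j,Q}=\sum_{Q'}U_j(Q')S_{j,(Q',Q'^+)} .
\]
Here $Q'$ ranges over the earlier siblings of $Q$, and a term for a discarded
link is zero. There are at most $\sum_iD/2^i\le2D$ such nodes $Q$. We also
store $S_0$.

A row $x$ of block $t$ contributes the row $x^TS_0$ to $Z_0$, and the row
$x^T\sum_Q(L_{j,Q}+L'_{j,Q})$ to $Z_{j+1}$. The matrices $L$ and $L'$ depend
only on earlier blocks, so $U_j(Q\cap[t])$ can be updated one row at a time.
When time passes from a node to its next sibling, the four matrices are updated
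with two fresh sign matrices, which are then discarded. At a first child they
start from zero. This takes $O(KDdw)$ numbers.

\emph{The quantities to be estimated.}
We have $f_j(t)=\norm{\E VV^T}_F$ for $V=\Pi_{[t]}Z_j$. For $q_j(t)$, fix
$r>t$. A link with $r\in J$ and $I\cap[t]\ne\emptyset$ lies among the children
of a node that contains both $t$ and $r$. For each such node of each tree, let
$Q$ be its child containing $t$, and take the matrices
\[
  \begin{cases}
    U_j(Q^-),\ \ L'_{j,Q}&\text{if }r\in Q,\\
    U_j(Q^-)+U_j(Q\cap[t]),\ \ L'_{j,Q},\ \ U_j(Q\cap[t])&\text{if }r\notin Q.
  \end{cases}
\]
In each case the first matrix accounts for the link of type $(i,-)$, and the
rest account for the links of type $(i,+)$. Let $V$ be all these matrices placed
side by side. Then $\E VV^T=\sum_{r\in J}\rho_j(I\cap[t])$. This $V$ depends on
$r$ only through the smallest dyadic interval containing $t$ and $r$. So
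$q_j(t)$ is a maximum of at most $D$ values $\norm{\E VV^T}_F$.

\emph{Concentration.}
Let $B$ be fixed, and let $S$ have $w$ columns and independent entries
$\pm1/\sqrt w$. Then $\norm{BS}_F^2$ is an average of $w$ independent variables
with mean $\norm B_F^2$ and variance at most $2\norm B_F^4$. Hence
$\E\norm{BS}_F^4\le(1+2/w)\norm B_F^4$.

Given $Z_j$, any sum $\sum_eM_eZ_jS_{j,e}$ with fixed $M_e$ has the form $BS$.
Here $\norm B_F=\norm{M'Z_j}_F$, where $M'$ stacks the matrices $M_e$. By
induction on $j$, such sums and the matrices $MZ_j$ have fourth moment of the
Frobenius norm at most $(1+2/w)^{K+2}\le1.01$ times the squared second moment.
Together with Minkowski's inequality for matrices placed side by side, this
shows that every $V$ above satisfies
\[
  \E\norm{MV}_F^4\le1.01\big(\E\norm{MV}_F^2\big)^2\qquad\text{for all fixed }M.
\]
Let $V'$ come from an independent copy of the construction, and put
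$\rho=\E VV^T$. Apply the last inequality to $V$ with $M=V'^T$, and then to
$V'$ with $M=\rho^{1/2}$. We obtain
\[
  \E\norm{V'^TV}_F^2=\norm\rho_F^2,\qquad
  \E\norm{V'^TV}_F^4\le1.01^2\norm\rho_F^4 .
\]
By Chebyshev's inequality, $\norm{V'^TV}_F^2$ is within a factor $2$ of
$\norm\rho_F^2$ with probability at least $0.9$. For $V=\Pi_{[t]}Z_j$, the
$w\times w$ matrix $V'^TV$ is accumulated row by row. For the other $V$ it is
computed from the stored matrices. Take medians over $O(\log d)$ independent
pairs, and a union bound over the $O(dKD)$ quantities. Square roots need only
be computed within a factor $\sqrt2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:main}

\begin{lemma}\label{lem:lock}
Suppose $\lambda_2\le\tau\le\lambda_1/(mK)$. With probability at least
$1-2d^{-2}$, \textsc{LockOn}$(X,\tau)$ returns a pair $(u,i)$ with
$\sin^2(u,v)\le1/4$ and $\sum_{i'<i}\inner{x_{i'},v}^2\le mK\tau$.
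\end{lemma}
\begin{proof}
Scale so that $\tau=1$. Call a row \emph{long} if $\norm{x_i}^2\ge4$. Since
$\norm{Px_i}^2\le1$, a long row has $\sin^2(x_i,v)\le1/4$. By this and
Lemma~\ref{lem:basic}(b), any returned vector is accurate enough. It remains to
show that the procedure returns in time.

Let $i^*$ be the first row at which the total mass reaches $mK-4$. Consider the
complete blocks that end by row $i^*$ and before the first long row. They
satisfy the assumptions of the setup. Condition on the event of
Lemma~\ref{lem:estimate} for these $T<2d$ blocks. The ticks
$t_1<t_2<\cdots$ do not depend on the initial vector $u_0$. Put $t_0=0$.

\emph{Ticks enclose mass.}
At a tick, $\Phi(t_l)>100\Phi(t_{l-1})$. By Lemma~\ref{lem:stable}, the
interval $E_l=(t_{l-1},t_l]$ has mass more than $16$.

\emph{A few ticks suffice.}
Let $k=\lceil4\log d\rceil<K$, and suppose there are at least $k$ ticks. By
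Lemma~\ref{lem:basic}(a), the vector $y=A_{E_1}\cdots A_{E_k}v$ has norm at
least $8^k$. So some coordinate of $y$ has magnitude at least $8^k/\sqrt d$.
Given the other coordinates of $u_0$, at most one value of this coordinate
makes $|\inner{y,u_0}|<8^k/(2\sqrt d)$. Thus, with probability at least
$1-d^{-2}$,
\[
  \norm{A_{E_k}\cdots A_{E_1}u_0}\ge|\inner{y,u_0}|\ge\frac{8^k}{2\sqrt d}
  >4^kd^{5/2}\ge4^k\norm{u_0}.
\]
Some step therefore increases the norm by a factor of more than $4$, and the
procedure returns by tick $k$. In particular it does not give up within these
blocks. If there is a long row by $i^*$, the procedure returns at that row or
earlier, and we are done.

\emph{There are enough ticks.}
Otherwise $\mu([T])\ge mK-5\ge mK/2$. Let $t\le T$, and let $t_l$ be the last
of $t_0,t_1,\dots$ that is smaller than $t$. One block has mass at most $5$, so
Lemma~\ref{lem:stable} gives
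\[
  \Phi(t)\le100\Phi(t-1)\le100\cdot2\cdot400\cdot2\,\Phi(t_l)\le2^{18}\Phi(t_l).
\]
With fewer than $k$ ticks we would get $\Phi(T)\le2^{18k}\cdot2d$. For large
$C_0$ this contradicts Lemma~\ref{lem:growth}. So the procedure returns by the
end of block $T$, when the mass is at most $mK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We now use the unscaled rows, and we assume $R\ge100mK$. If $\lambda_2=0$, the
run with $\tau=1/4$ returns at the first nonzero row and has positive gain.
Every $z$ is a multiple of $v$, so the output is exact.

Suppose $\lambda_2>0$. The sum of the $2\times2$ principal minors of $A$ is a
positive integer, and it is at most $d^2\lambda_1\lambda_2$. Since
$\lambda_1\le2^{3b}$, we get $\lambda_2\ge2^{-5b}$. So one of the runs has
$\lambda_2\le\tau<4\lambda_2$. By Lemma~\ref{lem:lock}, with probability at
least $1-1/d$ it returns $(u_*,i_*)$ with $\sin^2(u_*,v)\le1/4$, and the rows
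before $i_*$ have mass at most $L:=4mK\lambda_2$.

For $i\le i_*$, let $A_{\ge i}=\sum_{i'\ge i}x_{i'}x_{i'}^T$. Since $PAv=0$,
\[
  \norm{PA_{\ge i}v}=\Big\lVert P\sum_{i'<i}\inner{x_{i'},v}x_{i'}\Big\rVert
  \le\sqrt{L\lambda_2},\qquad\norm{PA_{\ge i}P}\le\lambda_2 .
\]
The gain of this run is therefore at least
$\frac{\sqrt3}2(\lambda_1-L)-\frac12\sqrt{L\lambda_2}\ge\lambda_1/2$. No gain
exceeds $\lambda_1$, so the run is kept. The selected run $(u,i)$ then has
$i\le i_*$ and gain at least $\lambda_1/4$. Its output $z=A_{\ge i}u$ satisfies
\[
  \sin^2(z,v)=\frac{\norm{Pz}^2}{\norm z^2}
  \le\frac{(\sqrt{L\lambda_2}+\lambda_2)^2}{(\lambda_1/4)^2}
  \le\frac{256\,mK}{R^2}.
\]
As $mK=O(\log d\log\log d)$, only the space bound remains.
\end{proof}

\subsection{Precision}

The stored vectors and matrices are computed exactly. Both $\sqrt\tau$ and
$\sqrt w$ are powers of two. Each stored entry is obtained from the input by
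$O(K)$ matrix multiplications, and each multiplication adds $O(b)$ bits to the
numerator and to the power of two in the denominator. So each entry has
$O(b\log d)$ bits. Norms and gains are compared through their squares. There
are $O(b)$ runs with $O(d\log^4d)$ numbers each, for a total of
$O(d\,b^2\log^5d)$ bits.

\section{Lower Bound for the Spectral Ratio}\label{sec:ratio}

Information is measured in nats. An algorithm with $s$ bits has at most $2^s$
states between rows, and its random bits are free. We start from a classical
inequality.

\begin{theorem}[Busemann--Straus~\cite{BS60}, Grinberg~\cite{Gri91}; for Borel
sets, Gardner~\cite{Gar07}]\label{thm:bsg}
Let $1\le k<\ell$, let $B\subset\R^\ell$ be a bounded Borel set, and let $V$ be
a uniformly random $k$-dimensional subspace. With $\omega_j$ the volume of the
$j$-dimensional unit ball,
\[
  \E_V\big(\mathrm{vol}_k(B\cap V)/\omega_k\big)^\ell
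  \le\big(\mathrm{vol}_\ell(B)/\omega_\ell\big)^k .
\]
\end{theorem}

Call $(v,V)$ a \emph{uniform flag} in $\R^\ell$ if $V$ is a uniform
$k$-dimensional subspace and $v$ is a uniform unit vector of $V$. Let $g\ge0$
be a bounded Borel function on the sphere, and put $\bar g(V)=\E[g(v)\mid V]$.
For $B=\{r\theta:0\le r\le g(\theta)^{1/k}\}$, Theorem~\ref{thm:bsg} reads
\begin{equation}\label{eq:bsg}
  \E\,\bar g(V)^\ell\le\big(\E\,g(v)^{\ell/k}\big)^k .
\end{equation}

\begin{lemma}\label{lem:flag}
Let $(v,V)$ be a uniform flag in $\R^\ell$. For any random variable $S$ with at
most $2^s$ values,
\[
  I(v;S)\le\frac\ell k\,I(v;S\mid V)+\frac sk .
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the law of $(v,V)$, and let $\nu$ be its law given a value of $S$
of positive probability. The density $d\nu_v/d\pi_v$ is bounded. Let $g$ be its
$(k/\ell)$-th power, so that~\eqref{eq:bsg} gives $\E_\pi\bar g^\ell\le1$. We
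use the variational inequality
$\E_\nu f\le\KL(\nu\Vert\pi)+\ln\E_\pi e^f$ twice, first for $v$ given $V$ and
then for $V$:
\begin{align*}
  \frac k\ell\,\KL(\nu_v\Vert\pi_v)=\E_\nu\ln g(v)
  &\le\E_{\nu_V}\KL(\nu_{v|V}\Vert\pi_{v|V})+\E_{\nu_V}\ln\bar g(V)\\
  &\le\E_{\nu_V}\KL(\nu_{v|V}\Vert\pi_{v|V})+\frac1\ell\,\KL(\nu_V\Vert\pi_V).
\end{align*}
Averaging over $S$ gives
$\frac k\ell I(v;S)\le I(v;S\mid V)+\frac1\ell I(V;S)$, and $I(V;S)\le s$.
\end{proof}

\paragraph{The instance.}
Let $2\le p\le\log d$ and $k=\lfloor d/(200p)\rfloor$. Draw a uniform flag
$(v,V_1)$ in $\R^d$. For $j=1,\dots,p-1$, with fresh randomness each time:
\begin{enumerate}
\item Draw a uniform $200k$-dimensional subspace $W_j$ containing $V_j$.
\item Draw a uniform $k$-dimensional subspace $V_{j+1}$ with
$v\in V_{j+1}\subset W_j$.
\end{enumerate}
The stream lists an orthonormal basis of $V_1$, then one of $V_2$, and so on.
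Each basis is a fixed measurable function of its subspace alone. By rotation
invariance, $(v,V_j,W_j)$ and $(v,V_{j+1},W_j)$ are both uniformly random
nested triples.

Here and in Section~\ref{sec:accuracy}, we round each entry to a multiple of
$(dR)^{-10}$. After scaling, the entries are integers of $O(\log(dR))$ bits.
Rounding changes $A$ by at most $1/d$ in operator norm. Below, $A$ denotes the
matrix before rounding.

\begin{lemma}\label{lem:noise}
We have $A=p\,vv^T+B$, where $B\succeq0$ and $Bv=0$. With probability $1-o(1)$,
$\norm B\le400$.
\end{lemma}
\begin{proof}
Let the columns of $E_j$ be a uniformly random orthonormal basis of
$V_j\cap v^\perp$, and let $E=[E_1,\dots,E_p]$. Then $B=EE^T$. Write
$E_{j+1}=E_jC_j+H_{j+1}$, where $C_j=E_j^TE_{j+1}$. The columns of $H_{j+1}$
lie in $V_j^\perp$. Put $H_1=E_1$ and $H=[H_1,\dots,H_p]$.

Fix unit vectors $x,y$. Given $v$, $E_j$ and $W_j$, the vector $E_{j+1}x$ is
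uniform on a sphere in dimension $200k-1$. By Lemma~\ref{lem:sphere},
$y^TC_jx>1/4$ has probability at most $e^{-6k}$. A union bound over
$\frac14$-nets, with at most $9^{2k}$ pairs, shows that $\norm{C_j}\le1/2$
except with probability $e^{-k}$.

Now fix unit vectors $x=(x_1,\dots,x_p)$ and $y\in\R^d$. Given
$v,E_1,\dots,E_{j-1}$, the vector $H_jx_j$ has norm at most $\norm{x_j}$, and
its law is rotation invariant in a space of dimension at least $d-k$. Applying
Lemma~\ref{lem:sphere} for $j=p,\dots,1$ gives
$\E e^{\theta y^THx}\le e^{\theta^2/(2(d-k))}$. So $y^THx>5$ has probability at
most $e^{-12d}$. A union bound over at most $9^{2d}$ net pairs gives
$\norm H\le10$ with probability $1-o(1)$.

Finally, $E=H+E\mathcal C$, where $\mathcal C$ has the blocks $C_j$ just above
the diagonal. On the above events $\norm{\mathcal C}\le1/2$, so
$\norm E\le20$.
\end{proof}

\begin{lemma}\label{lem:info}
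Let $S_j$ be the state of a deterministic $s$-bit algorithm after it has read
the basis of $V_j$. Then $I(v;S_p)\le2^{O(p)}s/d$.
\end{lemma}
\begin{proof}
Let $J_j=I(v;S_j\mid V_j)$, so that $J_1=0$. We claim that
\begin{align*}
  J_{j+1}&\le I(v;S_j\mid V_{j+1})\le I(v;S_j\mid V_{j+1},W_j)
  \le I(v;S_j\mid W_j)\\
  &\le200\,I(v;S_j\mid V_j,W_j)+s/k=200J_j+s/k .
\end{align*}
The five steps hold for the following reasons, in order.
\begin{enumerate}
\item The state $S_{j+1}$ is a function of $S_j$ and $V_{j+1}$.
\item Given $V_{j+1}$, the vector $v$ is independent of $W_j$.
\item Given $(v,W_j)$, the subspace $V_{j+1}$ is independent of $S_j$. Hence
$I(v,V_{j+1};S_j\mid W_j)=I(v;S_j\mid W_j)$.
\item Given $W_j$, the pair $(v,V_j)$ is a uniform flag in $W_j$, so
Lemma~\ref{lem:flag} applies.
\item Given $V_j$, the subspace $W_j$ is independent of $(v,S_j)$.
\end{enumerate}
Thus $J_p\le200^ps/k$. Lemma~\ref{lem:flag} in $\R^d$ now gives
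$I(v;S_p)\le\frac dkJ_p+\frac sk$. Since $k\ge d/(400p)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:ratio}
Under the assumptions of Theorem~\ref{thm:lower}, $s\ge d^2\,2^{-O(R)}$.
\end{proposition}
\begin{proof}
Let $p=\lceil500R\rceil$. If $p>\log d$, the claimed bound is below one bit.
Otherwise use the instance above. With probability $1-o(1)$, the rounded stream
has spectral ratio at least $(p-1)/401\ge R$, and its top eigenvector makes an
angle $O(1/d)$ with $v$. Fix the algorithm's random bits so that, with
probability at least $1/2$ over the instance, its normalized output $z$ has
$\inner{z,v}^2\ge0.005$. Lemma~\ref{lem:fano} gives $I(v;S_p)=\Omega(d)$, and
Lemma~\ref{lem:info} gives the bound.
\end{proof}

\section{Lower Bound for Accuracy}\label{sec:accuracy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p=\lceil C_1(1+\eps R^2)\rceil$ for a large constant $C_1$. If $p>R$, then
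$R=O(1+\Delta)$, and Proposition~\ref{prop:ratio} applies. So assume $p\le R$.
Then $\Delta=\eps R^2$, and it suffices to prove $s\ge d^2\,2^{-O(p)}$. As
before, we may assume $p\le\log d$.

Take the instance of Section~\ref{sec:ratio} and append the row
$\sqrt{500R}\,y$. Here $y$ is uniform among the unit vectors with
$\inner{y,v}=\sqrt{1-1/p}$, and it is independent of the rest given $v$. Write
\[
  v=\sqrt{1-1/p}\;y+\xi/\sqrt p,\qquad P'=I-yy^T .
\]
Given $y$, the vector $\xi$ is uniform on the unit sphere of $y^\perp$. We show
that the output reveals $\xi$.

Now $A=500R\,yy^T+p\,vv^T+B$. Suppose $\norm B\le400$, as in
Lemma~\ref{lem:noise}. In this paragraph the implied constants do not depend on
$C_1$, and $O(\cdot)$ may denote a vector of that norm. Since
$P'AP'=\xi\xi^T+P'BP'$, we have
\[
  \lambda_2\le\norm{P'AP'}\le401,\qquad 500R\le\lambda_1\le1000R .
\]
So the spectral ratio is at least $R$, also after rounding. Since $Bv=0$, we
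have $\norm{By}\le400/\sqrt p$, and therefore $P'Ay=\sqrt p\,\xi+O(1/\sqrt p)$.
The top eigenvector $v^*$, signed so that $\inner{y,v^*}\ge0$, satisfies
\[
  \lambda_1P'v^*=P'AP'v^*+\inner{y,v^*}P'Ay .
\]
This first gives
$\norm{P'v^*}\le\norm{P'Ay}/(\lambda_1-401)=O(\sqrt p/R)=O(1/\sqrt p)$, and so
$\inner{y,v^*}=1-O(1/p)$. Substituting these bounds back gives
\[
  \lambda_1P'v^*=\sqrt p\,\xi+O(1/\sqrt p).
\]
Rounding moves $v^*$ by $O(1/(dR))$. So a correct normalized output $z$, with
the appropriate sign, satisfies
\[
  \lambda_1P'z=\sqrt p\,\xi+O\big(1/\sqrt p+R\sqrt\eps\big).
\]
For large $C_1$ the error term has norm at most $\sqrt p/2$. Then
$\sin^2(P'z,\xi)\le1/4$.

Fix the algorithm's random bits so that this happens with probability at least
$1/2$. The vector $P'z$ is a function of $S_p$ and $y$. Apply
Lemma~\ref{lem:fano} for each value of $y$ and average, to get
$I(\xi;S_p\mid y)=\Omega(d)$. The vector $y$ is independent of $S_p$ given $v$,
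so
\[
  \Omega(d)\le I(\xi;S_p\mid y)\le I(v,y;S_p)=I(v;S_p)\le2^{O(p)}s/d
\]
by Lemma~\ref{lem:info}. Hence $s\ge d^2\,2^{-O(p)}$.
\end{proof}

\appendix
\section{Utility lemmas for the Lower Bounds}

The following facts are standard.

\begin{lemma}\label{lem:sphere}
If $\xi$ is uniform on the unit sphere of $\R^\ell$ and $\norm y\le1$, then
$\E e^{\theta\inner{y,\xi}}\le e^{\theta^2/(2\ell)}$ for all real $\theta$.
Hence $\Pr[\inner{y,\xi}\ge t]\le e^{-\ell t^2/2}$ for $t\ge0$. Also, the
sphere has a $\frac14$-net of size at most $9^\ell$, and the operator norm of a
matrix $M$ is at most twice the maximum of $y^TMx$ over such nets.
\end{lemma}

\begin{lemma}\label{lem:fano}
Let $\xi$ be uniform on the unit sphere of $\R^\ell$, and let the unit vector
$z$ be a function of a random variable $S$. If $\inner{z,\xi}^2\ge\alpha$ with
probability $\beta$, then $I(\xi;S)\ge\beta\alpha\ell/2-2\ln2$.
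\end{lemma}
\begin{proof}
If $\xi$ and $S$ were independent, the event would have probability
$\beta_0\le2e^{-\alpha\ell/2}$ by Lemma~\ref{lem:sphere}. By data processing,
$I(\xi;S)$ is at least the divergence between Bernoulli variables with means
$\beta$ and $\beta_0$. This is at least $\beta\ln(1/\beta_0)-\ln2$.
\end{proof}

\end{document}
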